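\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}

\title[Meromorphic inner functions with bounded derivative]{A short proof of Rupam's theorem on meromorphic inner functions with bounded derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rupam found three classes of separated real sequences that are spectra of meromorphic inner functions with bounded derivative on the real line. We derive all three cases from one elementary pointwise inequality. The proof also covers gaps of size between $\ln|a_n|$ and $\ln^2|a_n|$, a range left open in her paper.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{meromorphic inner function} (MIF) is a function $\Theta$, meromorphic in $\C$, that is bounded in the upper half plane $\C_+$ and has modulus $1$ on $\R$. Its \emph{spectrum} is $\sigma(\Theta)=\{x\in\R:\Theta(x)=1\}$. A real sequence $\Lambda=\{a_n\}$ is \emph{separated} if any two of its points are at least some fixed $\delta>0$ apart. Which separated sequences are spectra of MIFs with bounded derivative on $\R$? Such functions are used in the gap problem \cite{MiP} and in the theory of Toeplitz kernels \cite{MP}.

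Lemma 16 of de Branges' book \cite{dB} amounts to the claim that every separated sequence qualifies. Baranov showed that $\mathbb N$ does not; his examples are described in \cite{R}. Makarov and Poltoratski \cite{MP} gave a positive answer for bounded gaps, and Rupam \cite{R} did so for three classes of sequences with growing gaps. See \cite{PR} for a survey of MIFs, and \cite{Ber} for recent polynomial bounds on $\Theta'$.

The three classes are treated in \cite{R} by three methods. The first uses Krein's shift formula and estimates for two Clark measures. The second uses Cauchy estimates in discs around the points $a_n$. The third invokes a criterion of Baranov \cite{Bar}. We replace all of these by inequality \eqref{key} below, which is the Cauchy--Schwarz inequality in $\R^2$. The estimates stay on the real line, and no result from the papers above is used.

Several ingredients come from earlier work. The construction in \S\ref{prelim} is the classical one for Clark measures \cite{C}. Rupam uses unit masses for her third class. For her second class she takes masses comparable to the gaps and compares them with Lebesgue measure. Splitting off the nearest pole, with an estimate like \eqref{slope} for the remainder, occurs both in \cite{R} and in Bessonov's work on one-component inner functions \cite{Bes}. Besides \eqref{key}, we add two points: unit masses already suffice for the second class, and an exact comparison with Lebesgue measure settles the first.

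\subsection{Preliminaries}\label{prelim}
Let $\Lambda=\{a_n\}$ be separated. Suppose that masses $w_n>0$ and constants $c_n\in\R$ are chosen so that
\begin{equation}\label{F}
F(z)=\sum_n\Big(\frac{w_n}{a_n-z}-c_n\Big)
\end{equation}
converges locally uniformly in $\C\setminus\Lambda$. Then $F$ is meromorphic with pole set $\Lambda$, is real on $\R\setminus\Lambda$, and has positive imaginary part in $\C_+$. Hence
\[
\Theta=\frac{F-i}{F+i}
\]
is an MIF with $\sigma(\Theta)=\Lambda$, and
\begin{equation}\label{der}
|\Theta'(x)|=\frac{2F'(x)}{1+F(x)^2},\qquad x\in\R\setminus\Lambda .
\end{equation}
Since $\Theta'$ is continuous on $\R$, it is enough to bound it for $x\notin\Lambda$ with $|x|$ large.

\section{Main results}

Sequences are increasing and, unless we say otherwise, indexed by $\mathbb Z$. We put $\Delta_n=a_{n+1}-a_n$. (For $n\le0$, this symbol denotes the preceding gap in \cite{R}. The difference is immaterial, since $\Delta_n$ appears only when neighbouring gaps are comparable.) We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on the sequence, and $f\asymp g$ if $f\lesssim g\lesssim f$. In hypotheses, these relations are required only for large $|n|$.

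The first lemma deals with slowly growing gaps. Here the mass $w_n$ will be the length of the set of points whose nearest point of $\Lambda$ is $a_n$.

\begin{lemma}\label{slow}
Let $\Lambda=\{a_n\}_{n\in\mathbb Z}$ be separated. Suppose that $\Delta_{n+1}\asymp\Delta_n$ and that, for some $p\ge1$,
\[
(\ln\ln|a_n|)^2\lesssim\Delta_n\lesssim\ln^p|a_n| .
\]
Then $\Lambda$ is the spectrum of an MIF with bounded derivative on $\R$.
\end{lemma}

For thinner sequences we can take $w_n=1$, and the gaps need not be comparable.

\begin{lemma}\label{thin}
Let $\Lambda$ be a separated sequence, one-sided or two-sided. Suppose that the number of its points in $[x,\,x+\ln^2|x|]$ stays bounded as $|x|\to\infty$. Then $\Lambda$ is the spectrum of an MIF with bounded derivative on $\R$.
\end{lemma}

Together the lemmas contain the main theorem of \cite{R}.

\begin{theorem}[Rupam]\label{main}
A separated sequence $\Lambda=\{a_n\}$ is the spectrum of an MIF with bounded derivative on $\R$ in each of the following cases.
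\begin{enumerate}
\item[(i)] $\Delta_{n+1}\asymp\Delta_n$ and $\dfrac{\ln|a_n|}{\ln\ln\Delta_n}\lesssim\Delta_n\lesssim\ln|a_n|$.
\item[(ii)] $\Delta_{n+1}\asymp\Delta_n$ and $\Delta_n\gtrsim\ln^2|a_n|$.
\item[(iii)] $\Lambda$ splits into clusters of boundedly many points, and the ratios of consecutive points within a cluster tend to $1$. Moreover, there is $d>0$ such that $a'/a>1+d$ whenever $a$ and $a'$ lie in successive clusters on the same side of the origin, with $a'$ in the outer one.
\end{enumerate}
\end{theorem}

In (i) the denominator is understood to be positive for large $|n|$. Our proof of (ii) and (iii) applies to one-sided sequences as well. Case (i) is necessarily two-sided, as one sees by taking $a_n=n\ln(n+1)$, $n\geq1$, in the following form of Baranov's example. It is not used in the proof of the theorem.

\begin{observation}\label{one}
A separated sequence $0<a_1<a_2<\cdots$ with $\sum 1/a_n=\infty$ is not the spectrum of an MIF with bounded derivative on $\R$.
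\end{observation}

Three regimes of comparable gaps are listed as unresolved in \cite{R}. Lemma \ref{slow} with $p=2$ settles one of them, $\ln|a_n|\lesssim\Delta_n\lesssim\ln^2|a_n|$. It also covers the regime of small gaps down to $(\ln\ln|a_n|)^2$. We do not decide whether $\Delta_{n+1}\asymp\Delta_n$ alone is sufficient.

\section{Proofs and details}

Let $F$ be as in \eqref{F}. Fix $x\in\R\setminus\Lambda$ and let $a_k$ be a point of $\Lambda$ nearest to $x$. By the triangle inequality,
\begin{equation}\label{near}
|a_n-a_k|\le 2|a_n-x|\qquad\text{for all }n.
\end{equation}
Write $F=q+R_k$, where $q(z)=w_k/(a_k-z)$. At the point $x$ we have
\[
F'=\frac{q^2}{w_k}+R_k',\qquad R_k'\ge 0,\qquad q^2=(F-R_k)^2\le(1+F^2)(1+R_k^2),
\]
the last by the Cauchy--Schwarz inequality. Inserting these in \eqref{der} gives
\begin{equation}\label{key}
\frac12\,|\Theta'(x)|\le\frac{1+R_k(x)^2}{w_k}+R_k'(x).
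\end{equation}
In each lemma we only have to bound the right side.

\begin{proof}[Proof of Lemma \ref{slow}]
The intervals $J_n=(a_n-\frac12\Delta_{n-1},\,a_n+\frac12\Delta_n]$ partition $\R$. Take
\[
w_n=|J_n|\asymp\Delta_n,\qquad c_n=\int_{J_n}\frac{t\,dt}{1+t^2}.
\]
Let $\rho(t)=\dist(t,\Lambda)$, so that $\rho(t)=|t-a_n|$ on $J_n$. The upper bound on the gaps gives $\rho(t)\lesssim\ln^p(2+|t|)$. The $n$th term of \eqref{F} is the integral over $J_n$ of
\[
\frac1{a_n-z}-\frac t{1+t^2}=\frac{1+tz+t(t-a_n)}{(a_n-z)(1+t^2)} .
\]
For bounded $z$ and large $|n|$ this is $O(t^{-2}\ln^p|t|)$, so the series converges as required.

If $n\ne k$, then $|a_n-a_k|\ge\min(\Delta_{n-1},\Delta_n)\gtrsim w_n$. Therefore
\begin{equation}\label{cell}
|t-a_k|\le w_n+|a_n-a_k|\lesssim|a_n-a_k|,\qquad t\in J_n,\ n\neq k .
\end{equation}
By \eqref{near} and \eqref{cell}, for every $x\in J_k$,
\begin{equation}\label{slope}
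R_k'(x)=\sum_{n\ne k}\frac{w_n}{(a_n-x)^2}\lesssim\int_{\R\setminus J_k}\frac{dt}{(t-a_k)^2}=\frac2{\Delta_{k-1}}+\frac2{\Delta_k}\lesssim\frac1{w_k}.
\end{equation}
In particular, $R_k(x)=R_k(a_k)+O(1)$ on $J_k$.

To compute $R_k(a_k)$, note that $\ln|t-a_k|-\frac12\ln(1+t^2)$ vanishes at $\pm\infty$, whence
\[
\int_{\R\setminus J_k}\Big(\frac1{t-a_k}-\frac t{1+t^2}\Big)dt=\ln\frac{\Delta_{k-1}}{\Delta_k}+c_k .
\]
Subtracting this identity from
$R_k(a_k)=\sum_{n\ne k}\big(\frac{w_n}{a_n-a_k}-c_n\big)-c_k$, we obtain
\[
R_k(a_k)=\ln\frac{\Delta_{k-1}}{\Delta_k}+\sum_{n\ne k}\int_{J_n}\frac{t-a_n}{(a_n-a_k)(t-a_k)}\,dt .
\]
The logarithm is bounded, so \eqref{cell} yields
\[
|R_k(x)|\lesssim1+\int_{|s|\ge\delta/2}\frac{\rho(a_k+s)}{s^2}\,ds,\qquad x\in J_k .
\]
Let $|k|$ be large and put $L=\ln^p(2+|a_k|)$. Since $\rho(a_k+s)\le|s|$, the range $|s|\le L$ contributes $O(\ln L)$ to the integral. Since $\rho(a_k+s)\lesssim L+\ln^p(2+|s|)$, the range $|s|>L$ contributes $O(1)$. Thus on $J_k$
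\[
R_k(x)^2\lesssim(\ln\ln|a_k|)^2\lesssim w_k .
\]
Together with \eqref{slope} and $w_k\ge\delta$, this bounds the right side of \eqref{key}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
Every interval of large length $r$ contains $O(r/\ln^2r)$ points of $\Lambda$. Indeed, its part inside $[-\sqrt r,\sqrt r]$ contains $O(\sqrt r)$ points, by separation. The rest can be cut into $O(r/\ln^2r)$ intervals of length at most $\ln^2\sqrt r$, and each of these contains $O(1)$ points, by hypothesis. Grouping the $a_n$ according to $2^{j-1}<|a_n-a_k|\le2^j$, and using separation for small $j$, we get
\[
M:=\sup_k\sum_{n\ne k}\frac1{|a_n-a_k|}\lesssim1+\sum_{j\ge1}\frac1{2^j}\cdot\frac{2^j}{j^2}<\infty .
\]
So we may take $w_n=1$ and $c_n=0$ in \eqref{F}. By \eqref{near}, $|R_k(x)|\le2M$ and $R_k'(x)\le4M^2$. Now \eqref{key} gives $|\Theta'|\le2+16M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
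In case (i), $\ln|a_n|\lesssim\Delta_n\ln\ln\Delta_n\le\Delta_n^2$. Hence $\Delta_n\gtrsim\sqrt{\ln|a_n|}$, and Lemma \ref{slow} applies with $p=1$.

For the other cases let $I=[x,\,x+\ln^2|x|]$ with $|x|$ large. The ratio of any two points of $I$ tends to $1$ uniformly as $|x|\to\infty$. So in case (ii) the points of $\Lambda\cap I$ are $\gtrsim\ln^2|x|$ apart, and in case (iii) they all belong to one cluster. Either way their number is bounded, and Lemma \ref{thin} applies.
\end{proof}

We finish with the one-sided example.

\begin{proof}[Proof of Observation \ref{one}]
Suppose that $\sigma(\Theta)=\{a_n\}$ and $|\Theta'|\le C$ on $\R$, and set $F=i(1+\Theta)/(1-\Theta)$. Both $F$ and $-1/F$ are real meromorphic functions that map $\C_+$ into itself, and both satisfy \eqref{der}. By Herglotz's theorem, each is a series of the form \eqref{F} over its poles plus a nondecreasing linear function. Letting $x$ tend to a pole in \eqref{der} shows that all the masses are at least $2/C$.

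Thus $F'(x)\ge\frac2C\sum_n(a_n-x)^{-2}$. As $\sum1/a_n=\infty$, this is not integrable at $-\infty$, so $F(x)\to-\infty$ as $x\to-\infty$. Since $F$ increases between its poles, $-1/F$ has one pole in each $(a_n,a_{n+1})$ and at most one to the left of $a_1$. The same argument therefore gives $-1/F(x)\to-\infty$, a contradiction.
\end{proof}

\end{document}
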